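\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cf}{\mathcal F}
\newcommand{\pld}{\cf_{\mathrm{pld}}}
\newcommand{\pud}{\cf_{\mathrm{pud}}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\title[Hypercyclic subsets of Banach spaces]{Hypercyclic and frequently hypercyclic subsets of Banach spaces}
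\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a Banach space is called hypercyclic if every operator under which it has a dense orbit is hypercyclic.
We prove that, in every separable infinite-dimensional complex Banach space, these are exactly the sets whose nonzero elements lie in finitely many vector annuli.
This solves a problem of Charpentier and Ernst that they left open even for Hilbert spaces.
On spaces containing a complemented copy of $c_0$ or some $\ell_p$, we also answer their question about frequent and upper-frequent hypercyclicity.
Finitely many annuli are allowed for upper density, but only one for lower density.
In particular, the Costakis--Peris theorem fails for frequent hypercyclicity: there is a Hilbert space operator without frequently hypercyclic vectors which has two orbits that together visit every nonempty open set with positive lower density.
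\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a separable infinite-dimensional complex Banach space, and let $T$ be an \emph{operator} on $X$, by which we mean a bounded linear map.
For $C,U\subset X$, write
\[
\Orb(C,T)=\bigcup_{n\in\mathbb N_0}T^nC,\qquad
N_T(C,U)=\{n\in\mathbb N_0\colon T^nC\cap U\neq\emptyset\}.
\]
A vector with dense orbit is \emph{hypercyclic}, and so is an operator that has such a vector.
Our subject is the passage from a dense orbit of a set to a dense orbit of one vector.
For finite sets this passage was conjectured by Herrero \cite{H92} and established independently by Costakis and Peris.

\begin{theorem}[\cite{C00,P01}]\label{thm:CP}
If $C$ is finite and $\Orb(C,T)$ is dense, then $C$ contains a hypercyclic vector.
\end{theorem}

Le\'on-Saavedra and M\"uller \cite{LM04} obtained the same conclusion for a circle $\T x$.
Charpentier, Ernst and Menet \cite{CEM16} obtained it for a \emph{vector annulus}, that is, a set $\{\gamma x\colon a\leq|\gamma|\leq b\}$ with $x\in X$ and $0<a\leq b<\infty$.
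Charpentier and Ernst \cite{CE} then called $C$ a \emph{hypercyclic subset} if $C\setminus\{0\}\neq\emptyset$ and every operator $T$ with $\Orb(C,T)$ dense is hypercyclic.

\begin{theorem}[{\cite[Theorem 2.1]{CE}}]\label{thm:CE}
Every nonempty finite union of nonzero vector annuli is a hypercyclic subset.
\end{theorem}

They proved a converse in Hilbert spaces for two kinds of sets: those of finite dimension, and those containing a linearly independent sequence whose closed span has infinite codimension \cite[Theorem A]{CE}.
The last section of their paper asks about the remaining subsets of a Hilbert space, which are the almost overcomplete ones.
It also asks for a characterization in some or all Banach or Fr\'echet spaces, and for the corresponding results on frequent and upper-frequent hypercyclicity.

To formulate the last problem, let $\cf$ be a Furstenberg family.
We say that $C$ has an \emph{$\cf$-dense orbit} under $T$ if $N_T(C,U)\in\cf$ for every nonempty open set $U$.
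A vector with an $\cf$-dense orbit is \emph{$\cf$-hypercyclic}, and $T$ is then called $\cf$-hypercyclic as well.
Frequent and upper-frequent hypercyclicity correspond to the families $\pld$ and $\pud$ of sets of positive lower and positive upper density.
We call $C$ an \emph{$\cf$-hypercyclic subset} if $C\setminus\{0\}\neq\emptyset$ and every operator under which $C$ has an $\cf$-dense orbit is $\cf$-hypercyclic.

Earlier results in this direction concern subsets $\Gamma x$ of a line.
Alves, Botelho and F\'avaro \cite{ABF} treated an annulus for a class of partition regular families, and constructed $\cf$-dense orbits for unbounded $\Gamma$.
Li, Ruan and Yang \cite[Proposition 3.3]{LRY} showed that an annulus is an $\cf$-hypercyclic subset whenever $\cf$ has the cut--shift--and--paste (CuSP) property, which covers $\pld$.

\begin{question}[\cite{CE}]\label{q:main}
Which subsets of $X$ are hypercyclic subsets? Which are $\pud$-hypercyclic or $\pld$-hypercyclic subsets?
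\end{question}

We answer the first part on every space $X$.

\begin{maintheorem}\label{thm:A}
Let $C\subset X$ contain a nonzero vector.
Then $C$ is a hypercyclic subset if and only if $C\setminus\{0\}$ is contained in a finite union of vector annuli.
In that case $C$ is also an $\cf$-hypercyclic subset for every family $\cf$ with the CuSP and Ramsey properties.
\end{maintheorem}

We answer the second part on a class of spaces that includes Hilbert space, $L_p[0,1]$ for $1\leq p<\infty$, and $C[0,1]$.

\begin{maintheorem}\label{thm:B}
Suppose that $X$ has a complemented subspace isomorphic to $c_0$ or to $\ell_p$ for some $1\leq p<\infty$.
Let $C\subset X$ contain a nonzero vector.
\begin{enumerate}
\item $C$ is an $\pud$-hypercyclic subset if and only if $C\setminus\{0\}$ is contained in a finite union of vector annuli.
\item $C$ is an $\pld$-hypercyclic subset if and only if $C\setminus\{0\}$ is contained in one vector annulus.
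\end{enumerate}
In particular, there are an operator $T$ on $X$ which is not frequently hypercyclic and two vectors $u_0,u_1$ such that $N_T(\{u_0,u_1\},U)$ has positive lower density for every nonempty open set $U$.
\end{maintheorem}

Thus Herrero's conjecture is false for frequent hypercyclicity, even if the frequently hypercyclic vector may be sought outside the given finite set.

The positive assertions rest on the method of Li, Ruan and Yang \cite{LRY}.
One finds a suitable time shift for each value of a compact parameter, keeps finitely many of these shifts, and reassembles the return times by the CuSP property.
Here the parameter records both a scalar and the annulus in use.
The method also shows what a counterexample for lower density must look like.
Along every sequence of time scales one of the vectors has to be good by itself (Corollary \ref{cor:scales}), so the vectors can only succeed by taking turns.

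The negative assertions require constructions.
For Theorem \ref{thm:A}, we start from a multiple of a mixing operator or from its direct sum with a scalar, a familiar source of examples in supercyclicity (see \cite{BM09,CEM16}).
We move $C$ into position by a small perturbation, which needs no assumption on the codimension of its span.
For Theorem \ref{thm:B}, we couple weighted cyclic shifts.
Operators of this kind were introduced by Menet \cite{M17} and developed by Grivaux, Matheron and Menet \cite{GMM}, who used them to separate chaos, upper-frequent hypercyclicity and frequent hypercyclicity on Hilbert space.
The feature added here is that a block can cancel all earlier blocks except its immediate predecessor.
This allows two orbits to alternate, while a single orbit cannot pass from one block to the next.

Section 2 fixes the terminology and gathers some tools.
Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections 3 and 4, respectively.
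Section 5 treats somewhere dense orbits, countably hypercyclic operators and scalar sets, and lists what remains open.

\section{Furstenberg families and sequences in Banach spaces}

\subsection{Furstenberg families}
By a \emph{family} we mean a nonempty collection $\cf$ of nonempty subsets of $\mathbb N_0$ that contains every superset of each of its members.
It has the \emph{Ramsey property} if $A_1\cup\dots\cup A_q\in\cf$ implies that some $A_i$ belongs to $\cf$.
It has the \emph{CuSP property} \cite{BGLP} if
\[
A_1\cup\dots\cup A_q\in\cf\quad\Longrightarrow\quad (r_1+A_1)\cup\dots\cup(r_q+A_q)\in\cf
\]
for all $r_1,\dots,r_q\in\mathbb N_0$.

Put $d_N(A)=|A\cap[0,N)|/N$.
Then $A\in\pld$ means $\liminf_N d_N(A)>0$, and $A\in\pud$ means $\limsup_N d_N(A)>0$.
For an infinite set $S\subset\mathbb N$, let $\cf_S$ consist of the sets $A$ with $\limsup_{N\in S}d_N(A)>0$.
All these families have the CuSP property, because
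\[
d_N\Bigl(\bigcup_i(r_i+A_i)\Bigr)\geq\frac1q\, d_N\Bigl(\bigcup_iA_i\Bigr)-\frac{\max_i r_i}{N}.
\]
The families $\cf_S$, including $\pud=\cf_{\mathbb N}$, also have the Ramsey property.

\subsection{Operators and sequences}
For $u\in X$ and $f\in X^*$, we write $u\otimes f$ for the operator $x\mapsto f(x)u$.
If $\Phi$ is an automorphism of $X$ and $\Phi C$ has a dense or $\cf$-dense orbit under $T$, then so does $C$ under $\Phi^{-1}T\Phi$.
We may therefore replace $C$ by $\Phi C$ in any construction.
Every linear injection from a finite-dimensional subspace of $X$ into $X$ extends to an automorphism of $X$.

An operator $S$ is \emph{mixing} if $N_S(U,V)$ is cofinite for all nonempty open sets $U,V$.
Every separable infinite-dimensional Banach space carries a mixing operator of the form $I+K$ with $K$ compact (\cite{G05}, see also \cite[Chapter 2]{BM09}).
Such an operator has index zero and dense range, so it is invertible.

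We also use the Kadec--Pe\l czy\'nski theorem \cite[Theorem 1.5.6]{AK}: if a bounded set is bounded away from zero and contains no basic sequence, then its weak closure is weakly compact and does not contain zero.

\begin{lemma}\label{lem:types}
If $C\setminus\{0\}$ is not contained in a finite union of vector annuli, then it contains an infinite sequence $(\xi_k)_k$ of one of the following types:
\begin{enumerate}
\item[(a)] there are $\xi_k^*\in X^*$ with $\xi_k^*(\xi_l)=\delta_{kl}$;
\item[(b)] $\xi_k/\|\xi_k\|$ converges, and $\|\xi_k\|$ tends to $0$ or to $\infty$;
\item[(c)] $\xi_k\to\xi\neq0$, and some $f\in X^*$ satisfies $f(\xi)=0$ and $f(\xi_k)\neq0$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the norm is unbounded or not bounded away from zero on $C\setminus\{0\}$, choose $\xi_k$ with norms tending to $\infty$ or to $0$.
Otherwise $C\setminus\{0\}$ meets infinitely many lines through the origin.
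We then choose the $\xi_k$ on distinct lines, with norms tending to a positive limit.
Put $u_k=\xi_k/\|\xi_k\|$.

Suppose that a subsequence of $(u_k)_k$ converges, and pass to it.
The first choice gives (b).
For the second choice we have $\xi_k\to\xi\neq0$, and $\xi_k\notin\C\xi$ after discarding at most one term.
Baire's theorem in the annihilator of $\xi$ then gives (c).

If no subsequence converges, we may assume that $(u_k)_k$ is separated.
If it contains a basic sequence, then (a) holds.
If not, a subsequence converges weakly to some $u\neq0$, and the vectors $u_k-u$ contain a basic sequence $(v_k)_k$.
The closed spans of the tails of $(v_k)_k$ intersect in $\{0\}$, so we may assume that $u\notin\overline{\spn}\{v_k\}$.
Extend the coefficient functionals of $(v_k)_k$ to $X$ so that they vanish at $u$.
They are biorthogonal to $(u+v_k)_k$, and (a) follows by rescaling.
\end{proof}

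\section{From the orbit of a set to the orbit of a vector}
This section proves Theorem \ref{thm:A} and the sufficiency assertions of Theorem \ref{thm:B}.
The case $s=1$ of the next result is \cite[Proposition 3.3]{LRY}, whose covering argument we follow.

\begin{proposition}\label{prop:removal}
Let $\Gamma=\{\gamma\in\C\colon a\leq|\gamma|\leq b\}$ with $0<a\leq b<\infty$, and let $C\setminus\{0\}\subset\Gamma\xi_1\cup\dots\cup\Gamma\xi_s$.
Let $\cf$ have the CuSP property, and assume that $s=1$ or that $\cf$ has the Ramsey property.
If $C$ has an $\cf$-dense orbit under $T$, then some $\xi_i$ is $\cf$-hypercyclic for $T$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:CE}, $T$ has a hypercyclic vector $h$.
Let $W_k$ be the open ball with center $h$ and radius $\|h\|/k$.
Since $0\notin W_k$, the union of the sets $N_T(\Gamma\xi_i,W_k)$, $1\leq i\leq s$, belongs to $\cf$.
Hence there is an index $i$ such that $N_T(\Gamma\xi_i,W_k)\in\cf$ for infinitely many $k$, and therefore for all $k$.

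Let $U$ be nonempty and open.
For each $\gamma\in\Gamma$ there is $r\in\mathbb N_0$ with $\gamma^{-1}T^rh\in U$.
Continuity and compactness give an open cover $O_1,\dots,O_q$ of $\Gamma$, shifts $r_1,\dots,r_q$ and an integer $k$ such that
\[
\gamma^{-1}T^{r_l}W_k\subset U\qquad(\gamma\in O_l,\ 1\leq l\leq q).
\]
The sets $A_l=N_T((O_l\cap\Gamma)\xi_i,W_k)$ have their union in $\cf$.
If $n\in A_l$, then $\gamma T^n\xi_i\in W_k$ for some $\gamma\in O_l$, and so $T^{n+r_l}\xi_i\in U$.
Thus $N_T(\{\xi_i\},U)$ contains $\bigcup_l(r_l+A_l)$, which belongs to $\cf$.
\end{proof}

Applying this to the families $\cf_S\supset\pld$ shows how much survives for lower density.

\begin{corollary}\label{cor:scales}
If $\Gamma\xi_1\cup\dots\cup\Gamma\xi_s$ has an $\pld$-dense orbit under $T$, then for every infinite $S\subset\mathbb N$ some $\xi_i$ is $\cf_S$-hypercyclic for $T$.
\end{corollary}

The necessity in Theorem \ref{thm:A} uses two applications of Baire's theorem.

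\begin{lemma}\label{lem:steer}
Let $S$ be a mixing operator on a separable Banach space $Y$, let $y_k\to y\neq0$ in $Y$, and let $n_k\to\infty$.
The operators $\Phi$ on $Y$ for which $(S^{n_k}\Phi y_k)_k$ is dense form a residual set in the operator norm.
\end{lemma}

\begin{proof}
For a nonempty open set $V$, the condition that $S^{n_k}\Phi y_k\in V$ for some $k$ is open in $\Phi$.
It suffices to show that it is dense.
Fix $\Phi_0$, $\delta>0$, and $g\in Y^*$ with $g(y)=1$.
For every large $k$ there is $u_k$ with $\|u_k-\Phi_0y\|<\delta$ and $S^{n_k}u_k\in V$.
The operator
\[
\Phi=\Phi_0+g(y_k)^{-1}(u_k-\Phi_0y_k)\otimes g
\]
maps $y_k$ to $u_k$, and $\|\Phi-\Phi_0\|\leq2\delta\|g\|$ when $k$ is large.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $\gamma_k\to0$ be nonzero scalars.
There is $\mu\in\C$ with $|\mu|>1$ such that, for every nonempty open set $D\subset\C$, there are infinitely many $k$ with $\mu^n\gamma_k\in D$ for some $n\in\mathbb N$.
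\end{lemma}

\begin{proof}
Fix $D$ and $k_0$.
The set of $\mu$ such that $\mu^n\gamma_k\in D$ for some $n$ and some $k\geq k_0$ is open, and it suffices to prove that it is dense in $\{|\mu|>1\}$.
Take $|\mu_0|>1$ and $\zeta\in D\setminus\{0\}$.
Let $n_k$ be the integer part of $\log|\zeta/\gamma_k|/\log|\mu_0|$, so that $n_k\to\infty$.
The $n_k$th roots of $\zeta/\gamma_k$ are equally spaced on a circle whose radius tends to $|\mu_0|$.
Hence they accumulate at $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Sufficiency is Theorem \ref{thm:CE}, and the last assertion is Proposition \ref{prop:removal}.
For necessity, take a sequence $(\xi_k)_{k\geq0}$ from Lemma \ref{lem:types}.
We find a nonhypercyclic operator $R$ under which an automorphic image of this sequence has a dense orbit.

\textbf{Type (a).}
Put $Y=\ker\xi_0^*$, so that $X=\C\xi_0\oplus Y$ and $\xi_k\in Y$ for $k\geq1$.
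Let $S$ be mixing on $Y$ and put $R=2\oplus S$.
Since $\xi_0^*\circ R=2\xi_0^*$, the operator $R$ is not hypercyclic.
Let $(U_k)_{k\geq1}$ be a base of nonempty open sets of $X$.
Each $U_k$ contains a set $\zeta\xi_0+V$ with $V$ nonempty and open in $Y$.
There are arbitrarily small $y\in Y$ and arbitrarily large $n$ with $S^n(\xi_k+y)\in V$.
We can therefore choose $g_k=2^{-n}\zeta\xi_0+y$ so that
\[
R^n(\xi_k+g_k)\in U_k,\qquad \|g_k\|\,\|\xi_k^*\|\leq2^{-k-1}.
\]
The automorphism $I+\sum_{k\geq1}g_k\otimes\xi_k^*$ maps $\xi_k$ to $\xi_k+g_k$, as required.

\textbf{Type (b).}
Let $S$ be an invertible mixing operator on $X$ and put $R=cS$.
We take $0<c<\min(1,\|S\|^{-1})$ if $\|\xi_k\|\to\infty$, and $c>\max(1,\|S^{-1}\|)$ if $\|\xi_k\|\to0$.
All nonzero orbits of $R$ tend to zero in the first case and to infinity in the second.
Put $n_k=\lfloor-\log\|\xi_k\|/\log c\rfloor$.
Then $n_k\to\infty$, and along a subsequence $\theta_k=c^{n_k}\|\xi_k\|$ has a positive limit.
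Lemma \ref{lem:steer}, applied to this subsequence, gives an invertible $\Phi$ such that the vectors $S^{n_k}\Phi\xi_k/\|\xi_k\|$ are dense.
Multiplying them by $\theta_k$ shows that the vectors $R^{n_k}\Phi\xi_k$ are dense.

\textbf{Type (c).}
Put $Y=\ker f$, choose $e$ with $f(e)=1$, and write $\xi_k=\gamma_ke+y_k$ with $y_k\in Y$.
Then $0\neq\gamma_k\to0$ and $y_k\to\xi\neq0$.
Take $\mu$ from Lemma \ref{lem:scalar} and a mixing operator $S$ on $Y$.
The operator $R=\mu\oplus S$ is not hypercyclic, since $f\circ R=\mu f$.
Let $D$ be an open disc with rational center and radius whose closure avoids $0$.
For infinitely many $k$ there is $n_k$ with $\mu^{n_k}\gamma_k\in D$, and necessarily $n_k\to\infty$.
By Lemma \ref{lem:steer}, one automorphism $\Phi$ of $Y$ makes the corresponding sequence $(S^{n_k}\Phi y_k)$ dense for each of these countably many discs.
The vectors $(1\oplus\Phi)\xi_k$ then have a dense orbit under $R$.
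\end{proof}

\section{Frequently dense orbits without frequently hypercyclic vectors}
We now prove the necessity assertions of Theorem \ref{thm:B}.
Unbounded sets of finite dimension are handled by a backward shift, as was done for subsets of a line in \cite{ABF}.

\begin{lemma}\label{lem:unbounded}
An unbounded subset $C$ of a finite-dimensional subspace $E\subset X$ has an $\pld$-dense orbit under some power-bounded operator.
\end{lemma}

\begin{proof}
Choose $f\in E^*$ such that $\Gamma=f(C)$ is unbounded.
Let $(g_i,g_i^*)_{i\geq1}$ be a biorthogonal system such that $G=\spn\{g_i\}$ is dense in $X$.
Choose $\beta_i>0$ with $\sum_i\beta_i\|g_i\|\|g_{i+1}^*\|\leq1$, and put
$B=(\sum_i\beta_i\,g_i\otimes g_{i+1}^*)^{\dim E}$.
Then $\|B\|\leq1$, $BG=G$ and $\dim\ker B\geq\dim E$.

Take a dense sequence $(q_r)_r$ in $G$ and integers $l_r\geq1$ with $B^{l_r}q_r=0$.
By \cite[Lemma 6.19]{BM09}, there are disjoint sets $A_r\subset\mathbb N$ of positive lower density such that $|n-m|\geq l_r+l_s$ for distinct $n\in A_r$ and $m\in A_s$.
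List their union as $n_1<n_2<\cdots$, with $n_i\in A_{r_i}$.
Choose $u_i\in G$ with $B^{n_i}u_i=q_{r_i}$, so that $B^{n_h}u_i=0$ for $h>i$.
Choose nonzero $\gamma_i\in\Gamma$ with $|\gamma_i|\geq2^i\|u_i\|\max(1,|\gamma_1|,\dots,|\gamma_{i-1}|)$.
The vector $u=\sum_iu_i/\gamma_i$ satisfies $\|\gamma_hB^{n_h}u-q_{r_h}\|\leq2^{-h}$.
Thus $\Gamma u$ has an $\pld$-dense orbit, and in particular $Bu\neq0$.

Let $e\in E$ satisfy $f(e)=1$.
There is an automorphism $\Phi$ with $\Phi e=u$ and $\Phi(\ker f)\subset\ker B$.
Since $B^n\Phi\xi=f(\xi)B^nu$ for $\xi\in E$ and $n\geq1$, the operator $\Phi^{-1}B\Phi$ has the required properties.
\end{proof}

\subsection{Coupled cyclic shifts}
After renorming, write $X=Z\oplus_1Y$, where $Y$ is $c_0$ or $\ell_p$ with unit vectors $e_1,e_2,\dotsc$.
Fix a dense sequence $(q_r)_{r\geq1}$ in $X$ with $q_r\in Z\oplus\spn\{e_i\colon i\leq r-2\}$.

We shall distribute the unit vectors, always taking the first unused ones, into finite \emph{blocks} and a possibly empty set of \emph{idle} vectors.
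The $j$th block has $P_j$ elements $e_{j,t}$, indexed by $t$ modulo $P_j$.
Its span is $Y_j$, and $\pi_j$ is the coordinate projection onto $Y_j$.
Let $X_{-1}=X_0$ be the closed span of $Z$ and the idle vectors, and put $X_j=X_{j-1}\oplus Y_j$.
Then $q_r\in X_{r-2}$.

Each block carries $P_j$-periodic functions $w_j\colon\mathbb Z\to(0,\infty)$ and $y_j\colon\mathbb Z\to X_{j-1}$.
Define $T$ on $\bigcup_jX_j$ by $T|_{X_0}=I$ and
\[
Tz_j(t)=z_j(t+1),\qquad\text{where } z_j(t)=w_j(t)e_{j,t}+y_j(t).
\]
Each $X_j$ is invariant, and some power of $T$ is the identity on it.
In particular, every $q_r$ is periodic, and $M_j=\sup_{n,t}\|T^ny_j(t)\|$ is finite.
For $n\geq0$ we have
\begin{equation}\label{eq:power}
T^ne_{j,t}=\frac{w_j(t+n)}{w_j(t)}e_{j,t+n}+\Lambda_{j,n}e_{j,t},
\qquad
\Lambda_{j,n}e_{j,t}:=\frac{y_j(t+n)-T^ny_j(t)}{w_j(t)}.
\end{equation}
Extend $\Lambda_{j,n}$ to $X$ by $\Lambda_{j,n}=\Lambda_{j,n}\pi_j$.
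In both constructions below there will be integers $1\leq L_1<L_2<\cdots$ such that
\begin{equation}\label{eq:basic}
w_j(t+1)\leq2w_j(t),\qquad
\sum_{t=0}^{P_j-1}\|\Lambda_{j,n}e_{j,t}\|\leq2^{-j}\quad(n\leq L_j).
\end{equation}
Then $\|\Lambda_{j,n}\|\leq2^{-j}$ for $n\leq L_j$.
By \eqref{eq:power} with $n=1$, the map $T$ extends to an operator on $X$ with $\|T\|\leq3$.

\begin{lemma}\label{lem:blocks}
Let $x\in X$ and write $\pi_jx=\sum_{t=0}^{P_j-1}c_{j,t}w_j(t)e_{j,t}$.
Then, for all $j$, $t$ and $n$,
\begin{gather}
|c_{j,t}|\,w_j(t+n)\leq\|T^nx\|+\sum_{i>j}\|\pi_j\Lambda_{i,n}x\|,\label{eq:see}\\
\|\Lambda_{j,n}x\|\leq2M_jP_j\max\{|c_{j,s}|\colon\Lambda_{j,n}e_{j,s}\neq0\},\label{eq:leak}
\end{gather}
where $\max\emptyset=0$.
If $\sum_jM_jP_j\max_t|c_{j,t}|<\infty$, then $x$ is not hypercyclic.
\end{lemma}

\begin{proof}
By \eqref{eq:power},
\[
\pi_jT^nx=\sum_tc_{j,t}w_j(t+n)e_{j,t+n}+\sum_{i>j}\pi_j\Lambda_{i,n}x,
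\]
which gives \eqref{eq:see}.
The definition of $\Lambda_{j,n}$ gives \eqref{eq:leak}.
If the series converges, the displayed identity and \eqref{eq:leak} show that $(\pi_1T^nx)_n$ is bounded.
\end{proof}

\subsection{Lower density}
In this construction there are no idle vectors.
Put $a_0=1$.
At step $j\geq1$ we choose $v_j\in X_{j-2}$, a number $0<\eps_j\leq2^{-j}$ and a power of two $a_j$ such that
\begin{equation}\label{eq:a}
\begin{gathered}
a_j\geq8^ja_{j-1},\qquad
a_j\geq2^j\max_{r\leq j}\sup_n\|T^n(q_r-v_j)\|,\\
\eps_j2^{2^{-j-3}b}\geq b^2\quad\text{for all }b\geq a_j.
\end{gathered}
\end{equation}
Block $j$ will depend on $v_j,\eps_j,a_j$ and $a_{j+1}$.
Thus $T|_{X_{j-2}}$ is already known at step $j$, and \eqref{eq:a} holds once $a_j$ is large.

Put $P_j=2^ja_{j+1}$ and $L_j=2^{-j}a_j$.
An integer $m$ has \emph{level} $j$ if $4a_j\leq2^m<a_{j+1}$.
Partition $[0,P_j)$ into the following \emph{stretches}: the first stretch $[0,4a_j)$, the last stretch $[a_{j+1},P_j)$, and, for each $m$ of level $j$, the intervals
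\[
[2^m,2^m+2^{m-j})\quad\text{and}\quad
J_{m,r}=[2^m+2^{m-r},2^m+2^{m-r+1})\quad(1\leq r\leq j).
\]
Every stretch $[\alpha,\beta)$ satisfies $\beta\geq4a_j$ and $\beta-\alpha\geq2^{-j-1}\beta\geq2L_j$.
Put $\kappa=\alpha$ for the last stretch and $\kappa=\alpha+(\beta-\alpha)/4$ for the others.
For $t\in[\alpha,\beta)$, define
\[
w_j(t)=\min\{\beta^2,\eps_j2^{\max(0,t-\kappa)}\},\qquad
y_j(t)=\begin{cases}T^t(q_r-v_j),&t\in J_{m,r},\\0,&\text{otherwise}.\end{cases}
\]
By \eqref{eq:a}, we have $M_j\leq2^{-j}a_j$, the weight equals $\beta^2$ on the second half of each stretch, and
\begin{equation}\label{eq:high}
w_j(t)=P_j^2\qquad(2a_{j+1}\leq t<P_j).
\end{equation}

The weight at most doubles in one step and restarts at $\eps_j$ on each stretch, so the first part of \eqref{eq:basic} holds.
Let $n\leq L_j$.
If $t$ lies in the first half of a stretch, then $t+n$ lies in the same stretch, and $\Lambda_{j,n}e_{j,t}=0$.
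Hence
\[
\sum_t\|\Lambda_{j,n}e_{j,t}\|\leq2M_j\sum_{t\geq0}\max(t+1,4a_j)^{-2}\leq\frac{M_j}{a_j}\leq2^{-j},
\]
which is the second part of \eqref{eq:basic}.

\begin{lemma}\label{lem:notFHC}
For every such choice of parameters, $T$ is not frequently hypercyclic.
\end{lemma}

\begin{proof}
Suppose that $x$ is frequently hypercyclic and $\|x\|=1$.
Then $A=\{n\colon\|T^nx\|\leq1\}$ has positive lower density.
Let $n\in A\cap[0,P_j)$.
For $i\geq j+2$ we have $n\leq L_i$, so $\|\Lambda_{i,n}x\|\leq2^{-i}$.
Moreover, $\pi_j\Lambda_{j+1,n}=0$, because $y_{j+1}$ takes its values in the invariant subspace $X_{j-1}$.
Thus \eqref{eq:see} gives $|c_{j,t}|w_j(t+n)\leq2$ for every $t$.

For all large $j$, the set $A\cap[0,P_j)$ has more than $2^{1-j}P_j=2a_{j+1}$ elements.
By \eqref{eq:high}, for each $t$ it then contains some $n$ with $w_j(t+n)=P_j^2$.
Consequently,
\[
M_jP_j\max_t|c_{j,t}|\leq2M_j/P_j\leq2^{1-j}
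\]
for all large $j$.
By Lemma \ref{lem:blocks}, $x$ is not hypercyclic, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
The parameters can be chosen to achieve either of the following:
\begin{enumerate}
\item a pair of linearly independent vectors has an $\pld$-dense orbit under $T$;
\item for a prescribed $\Gamma\subset\C\setminus\{0\}$ with $0\in\overline\Gamma$, some set $\Gamma u$ has an $\pld$-dense orbit under $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_r$ be a period of $q_r$.
Let $G_r$ consist of the multiples of $p_r$ that lie in the first quarter of some $J_{m,r}$, where $m$ has level at least $r$.
Among any three consecutive large integers $m$, at least one has such a level.
It contributes at least $2^{m-r-3}/p_r$ elements of $[2^m,2^{m+1})$ to $G_r$.
Hence $G_r\in\pld$.
If $n\in G_r$ comes from level $j$, then $n<a_{j+1}$ and
\begin{equation}\label{eq:window}
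z_j(n)=\eps_je_{j,n}+q_r-T^nv_j,\qquad z_i(n)=\eps_ie_{i,n}\quad(i>j).
\end{equation}
The level $j$ tends to infinity with $n$.

(1) Take $\eps_j=2^{-j}$ and $v_j=\sum z_i(0)$, where the sum is over $1\leq i<j$ with $i\equiv j\pmod 2$.
Since $z_i(0)=\eps_ie_{i,0}$, the vectors
\[
u_0=\sum_{i\text{ even}}z_i(0),\qquad u_1=\sum_{i\text{ odd}}z_i(0)
\]
are well defined and linearly independent.
Let $n\in G_r$ come from level $j$, and let $\sigma\in\{0,1\}$ have the parity of $j$.
By \eqref{eq:window}, $\|T^nu_\sigma-q_r\|\leq\sum_{i\geq j}\eps_i=2^{1-j}$.
So $N_T(\{u_0,u_1\},U)$ contains all but finitely many elements of $G_r$ whenever $U$ is a neighborhood of $q_r$.

(2) Take $v_j=0$.
At step $j$, choose $\gamma_j\in\Gamma$ with $|\gamma_j|\leq1$, put $\eps_j=2^{-j}|\gamma_j|$, and let $a_j$ be the power of two in $[|\gamma_j|^{-1/3},2|\gamma_j|^{-1/3})$.
Then $\eps_j\geq2^{-j}a_j^{-3}$ and $|\gamma_j|a_j^2\leq4|\gamma_j|^{1/3}$.
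If $|\gamma_j|$ is small enough, we therefore have both \eqref{eq:a} and
\[
|\gamma_j|\,4^ja_j^2\sum_{i<j}|\gamma_i|^{-1}\leq2^{-j}.
\]
For $i<j$ and all $n$, we have $\|z_i(n)\|\leq P_i^2+M_i\leq4^ja_j^2$.
Put $u=\sum_iz_i(0)/\gamma_i$.
If $n\in G_r$ comes from level $j$, these estimates and \eqref{eq:window} give $\|\gamma_jT^nu-q_r\|\leq3\cdot2^{-j}$.
We conclude as in (1).
\end{proof}

\subsection{Upper density}
The data for block $j$ are now integers $1\leq m_j\leq\rho_j\leq j$, vectors $v_{j,1},\dots,v_{j,m_j}\in X_{\rho_j-1}$ and a number $0<\eps_j\leq2^{-j}$.
Put $D_0=1$, $D_j=16\rho_jL_j$ and $P_j=3m_jD_j$, where $L_j$ is so large that
\begin{equation}\label{eq:L}
L_j\geq2D_{j-1},\qquad \eps_j2^{L_j}\geq P_j^2,\qquad
4\max_i\sup_n\|T^nv_{j,i}\|\leq2^{-j}P_j.
\end{equation}
For $1\leq i\leq m_j$, set
\[
s_{j,i}=3(i-1)D_j,\qquad s'_{j,i}=s_{j,i}+D_j+(i-1)L_j.
\]
The \emph{valleys} of block $j$ are the intervals $[s,s+2L_j)$, where $s$ is congruent modulo $P_j$ to one of these points.
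Their left endpoints are at least $D_j$ apart.
Put $w_j=P_j^2$ outside the valleys, and on a valley put
\[
w_j(s+\tau)=\min\{P_j^2,\eps_j2^{\max(0,\tau-L_j)}\}\qquad(0\leq\tau<2L_j).
\]
Put $y_j(t)=T^{t-s_{j,i}}v_{j,i}$ for $t\in[s'_{j,i},s'_{j,i}+3L_j)$, and $y_j=0$ on the rest of $[0,P_j)$.

The weights satisfy \eqref{eq:basic} by \eqref{eq:L}.
If $n\leq L_j$, then $\Lambda_{j,n}e_{j,t}=0$ for $t$ in a valley.
The sum in \eqref{eq:basic} is thus at most $2M_j/P_j\leq2^{-j}$.
We also record that
\begin{equation}\label{eq:window2}
z_j(s_{j,i}+n)-\eps_je_{j,s_{j,i}+n}=
\begin{cases}
0,&0\leq n\leq L_j,\\
T^nv_{j,i},&D_j+(i-1)L_j\leq n<D_j+iL_j.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:notUFHC}
For every such choice of parameters, $T$ is not upper-frequently hypercyclic.
\end{lemma}

\begin{proof}
Let $x$ be hypercyclic with $\|x\|=1$.
We show that $A=\{n\colon\|T^nx\|\leq1\}$ has density zero.
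Call $j$ \emph{active} if $|c_{j,t_j}|>2P_j^{-2}$ for some $t_j$.
Since $\sum_jM_j/P_j<\infty$, Lemma \ref{lem:blocks} shows that infinitely many $j$ are active.

\medskip
\noindent\textbf{Claim}: If $n\in A$, and if $j$ is inactive or $n\leq D_j/2$, then $\|\Lambda_{j,n}x\|\leq2^{-j}$.

\medskip
By \eqref{eq:leak} and \eqref{eq:L}, it suffices to prove that $|c_{j,t}|\leq2P_j^{-2}$ whenever $\Lambda_{j,n}e_{j,t}\neq0$.
This is clear for inactive $j$, so let $n\leq D_j/2$.
Then $n\leq L_i$ for all $i>j$, and \eqref{eq:see} gives $|c_{j,t}|w_j(t+n)\leq2$.
Also $|c_{j,t}|w_j(t)\leq\|x\|=1$.
The bound follows unless both $t$ and $t+n$ lie in valleys.
In that case they lie in the same valley, because $n+2L_j<D_j$, and so $\Lambda_{j,n}e_{j,t}=0$.
This proves the claim.

Fix $K\in\mathbb N$.
For large $H$, let $j_1>\dots>j_K$ be the $K$ largest active indices $j$ with $D_j/2<H$.
We take $H$ so large that $j_K\geq K$.
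Let $k$ be the first index with $\rho_{j_k}>K$, and let $k=K$ if there is none.

Consider $n\in A\cap[0,H)$ and $h\leq k$.
The claim applies to every $i>j_h$ other than $j_1,\dots,j_{h-1}$.
For these exceptional $i$, the range of $\Lambda_{i,n}$ lies in $X_{K-1}\subset\ker\pi_{j_h}$.
Hence \eqref{eq:see} gives $w_{j_h}(t_{j_h}+n)<P_{j_h}^2$.
In other words, $t_{j_h}+n$ lies in a valley of block $j_h$.

An interval $I$ with $|I|\geq D_j/2$ meets at most $(|I|+2L_j)/D_j+1\leq4|I|/D_j$ valleys of block $j$.
Their total length is at most $|I|/(2\rho_j)$, and the same holds for any common translate of the valleys.
Apply this first to $I=[0,H)$ and $j=j_1$.
Each resulting interval has length $2L_{j_1}\geq D_{j_2}$, so we can apply it again with $j=j_2$, and continue up to $j_k$.
We obtain
\[
d_H(A)\leq\prod_{h=1}^k\frac1{2\rho_{j_h}}\leq\max\Bigl(\frac1{2K},2^{-K}\Bigr).
\]
As $K$ is arbitrary, $A$ has density zero.
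\end{proof}

\begin{proposition}\label{prop:upper}
If $C\setminus\{0\}$ is not contained in a finite union of vector annuli, then $C$ is not an $\pud$-hypercyclic subset.
\end{proposition}

\begin{proof}
Fix a sequence $r(j)\leq j$ that takes every positive integer value infinitely often.
Lemma \ref{lem:unbounded} leaves two cases.
In each we choose the parameters and an automorphism $\Phi$ so that $\Phi C$ has an $\pud$-dense orbit under $T$.
Lemma \ref{lem:notUFHC} then finishes the proof.

\textbf{Case 1: $C$ contains linearly independent vectors $\xi_1,\xi_2,\dotsc$.}
Take $m_j=\rho_j=j$.
Together with the blocks we construct operators $\Phi_j$, starting from $\Phi_0=I$ and $\delta_1=1/4$.
At step $j$, choose $f_1,\dots,f_j\in X^*$ biorthogonal to $\xi_1,\dots,\xi_j$.
Then choose $\eps_j\leq2^{-j}$ with $2\eps_j\sum_i\|f_i\|\leq\delta_j$.
After declaring finitely many further unit vectors idle, we can find $\eta_i\in X_{j-1}$ with $\|\eta_i-\Phi_{j-1}\xi_i\|\leq\eps_j$ for $i\leq j$.
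Build block $j$ with $v_{j,i}=q_{r(j)}-\eta_i$, and put
\[
\Phi_j=\Phi_{j-1}+\sum_{i=1}^j\bigl(\eta_i+z_j(s_{j,i})-\Phi_{j-1}\xi_i\bigr)\otimes f_i.
\]
Then $\|\Phi_j-\Phi_{j-1}\|\leq\delta_j$ and $\Phi_j\xi_i=\eta_i+z_j(s_{j,i})$.
Finally, choose $0<\delta_{j+1}\leq\delta_j/2$ with
\[
2\delta_{j+1}3^{2D_j}\max_{i\leq j}\|\xi_i\|\leq2^{-j}.
\]

The limit $\Phi=\lim_j\Phi_j$ satisfies $\|\Phi-I\|\leq1/2$ and $\|\Phi-\Phi_j\|\leq2\delta_{j+1}$.
Since $\|T\|\leq3$, equation \eqref{eq:window2} gives
\[
\|T^n\Phi\xi_i-T^nq_{r(j)}\|\leq2^{1-j}\qquad(D_j+(i-1)L_j\leq n<D_j+iL_j).
\]
For $i=1,\dots,j$, these intervals fill $[D_j,17D_j/16)$.
Let $q_r$ have period $p_r$, and let $j\to\infty$ with $r(j)=r$.
We see that $N_T(\Phi C,U)$ has upper density at least $1/(17p_r)$ for every neighborhood $U$ of $q_r$.

\textbf{Case 2: $C$ is bounded and $E=\spn C$ has finite dimension.}
By moving finitely many unit vectors into $Z$ at the outset and applying an automorphism, we may assume that $E\subset Z$.
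Lemma \ref{lem:types} gives a sequence of type (c), or a sequence of type (b) tending to zero.
In either case there is $f\in E^*$ such that $0$ is an accumulation point of $f(C)$.
Extend $f$ to $X$ so that it vanishes on $Y$.

Use no idle vectors, and take $m_j=1$ and $\rho_j=r(j)$.
At step $j$, choose $\xi_j\in C$ such that $\gamma_j=f(\xi_j)$ satisfies
\[
0<|\gamma_j|\leq1,\qquad |\gamma_j|\sum_{i<j}|\gamma_i|^{-1}\max_t\|z_i(t)\|\leq2^{-j}.
\]
Build block $j$ with $\eps_j=2^{-j}|\gamma_j|$ and $v_{j,1}=q_{r(j)}-\xi_j\in X_{\rho_j-1}$.
Put $u=\sum_iz_i(0)/\gamma_i\in Y$.
Since $f(u)=0$, the operator $\Phi=I+u\otimes f$ is invertible.

If $D_j\leq n<D_j+L_j$, then $n\leq L_i$ for all $i>j$.
So \eqref{eq:window2} yields
\[
\|T^n\Phi\xi_j-T^nq_{r(j)}\|
=\Bigl\|\eps_je_{j,n}+\sum_{i\neq j}\frac{\gamma_j}{\gamma_i}z_i(n)\Bigr\|\leq3\cdot2^{-j}.
\]
Since $D_j=16r(j)L_j$, the set $N_T(\Phi C,U)$ has upper density at least $1/((16r+1)p_r)$ for every neighborhood $U$ of $q_r$.
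\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Both conditions are sufficient by Proposition \ref{prop:removal}.
The condition in (1) is necessary by Proposition \ref{prop:upper}.
For (2), suppose that $C\setminus\{0\}$ is not contained in one vector annulus.
If $C$ contains two linearly independent vectors, map them by an automorphism to the pair in Proposition \ref{prop:lower}(1).
Otherwise $C\setminus\{0\}=\Gamma\xi$, where $\Gamma\subset\C\setminus\{0\}$ is unbounded or has $0$ in its closure.
Lemma \ref{lem:unbounded} settles the unbounded case.
In the remaining case, map $\xi$ to the vector $u$ of Proposition \ref{prop:lower}(2).
The operators in Proposition \ref{prop:lower} are not frequently hypercyclic by Lemma \ref{lem:notFHC}, and the theorem follows.
\end{proof}

\begin{remark}
The operator in Proposition \ref{prop:lower}(1) has a dense set of periodic vectors.
By Corollary \ref{cor:scales}, it is chaotic and upper-frequently hypercyclic.
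\end{remark}

\section{Applications}
A set $C$ with $C\setminus\{0\}\neq\emptyset$ is a \emph{Bourdon--Feldman subset} if every operator $T$ for which $\Orb(C,T)$ is somewhere dense is hypercyclic.
Charpentier and Ernst asked for a description of these sets \cite[Question 3]{CE}.
They gave one in Hilbert spaces under the restrictions mentioned in the introduction \cite[Theorem B]{CE}.
Theorem \ref{thm:A} reduces the general case to the scalar case, which was treated in \cite{CEM16}.

\begin{corollary}
A set $C\subset X$ containing a nonzero vector is a Bourdon--Feldman subset if and only if $C\setminus\{0\}=\Gamma_1\xi_1\cup\dots\cup\Gamma_s\xi_s$, where each $\Gamma_i\subset\C$ is bounded and bounded away from zero and each $\Gamma_i\T$ is nowhere dense in $\C$.
\end{corollary}

\begin{proof}
Suppose that $C$ has this form and that its orbit is somewhere dense.
Then the orbit of some $\Gamma_i\xi_i$ is somewhere dense.
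For such a set $\Gamma_i$, this implies that $\xi_i$ is hypercyclic \cite[Theorem B]{CEM16}.

Conversely, a Bourdon--Feldman subset is a hypercyclic subset.
By Theorem \ref{thm:A}, it has the stated form except possibly for the last condition.
Assume that $\Gamma_1\T$ is somewhere dense.
Choose a closed hyperplane $Y$ not containing $\xi_1$, and an operator $S$ on $Y$ with a hypercyclic vector $y$.
Put $e=\xi_1-y$ and $R=\lambda\oplus S$ on $\C e\oplus Y$, where $\lambda\in\T$ is not a root of unity.
By Shkarin's theorem \cite[Corollary 4.1]{S08}, the pairs $(\lambda^n,S^ny)$ are dense in $\T\times Y$.
The closure of $\Orb(C,R)$ therefore contains $\overline{\Gamma_1\T}\,e+Y$, which has interior points.
Since $R$ is not hypercyclic, this is a contradiction.
\end{proof}

Feldman \cite{F03} called an operator \emph{countably hypercyclic} if some bounded separated sequence has a dense orbit.
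Question 5 of \cite{CE} asks whether every such sequence in a Banach space has a dense orbit under some nonhypercyclic operator, and that paper proves this for Hilbert spaces.
A finite union of vector annuli is compact and has finite-dimensional span.
Theorem \ref{thm:A} therefore answers this question, as well as the one on almost overcomplete sequences.

\begin{corollary}
Every infinite sequence in $X$ that is separated or linearly independent has a dense orbit under some nonhypercyclic operator.
\end{corollary}

Taking $C=\Gamma\xi$ in Theorem \ref{thm:B} and Proposition \ref{prop:removal} gives the density versions of the scalar-set theorem of \cite{CEM16}.

\begin{corollary}
Let $\cf$ be $\pld$ or $\pud$, and let $\Gamma\subset\C$ contain a nonzero scalar.
The following are equivalent:
\begin{enumerate}
\item on every space $X$, each operator under which some set $\Gamma\xi$ has an $\cf$-dense orbit is $\cf$-hypercyclic;
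\item this holds on $\ell_2$;
\item $\Gamma\setminus\{0\}$ is bounded and bounded away from zero.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm:A} does not extend to all Fr\'echet spaces.
An operator on $\C^{\mathbb N}$ is hypercyclic if and only if its adjoint has no eigenvalue \cite{HL93}.
Every continuous functional $f$ takes finitely many values on $C=\{0,1\}^{\mathbb N}$.
If $f\neq0$ and $f\circ T=\mu f$, then $f(\Orb(C,T))$ is therefore not dense in $\C$.
So $C$ is a hypercyclic subset of $\C^{\mathbb N}$, although it meets uncountably many lines.

We have not characterized the hypercyclic subsets of a general Fr\'echet space.
Nor do we know the analogue of Theorem \ref{thm:B} for Banach spaces without a complemented copy of $c_0$ or $\ell_p$.
\end{remark}

\end{document}
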